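# Landau damping of a trapped Bose condensate by thermal phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Landau damping of low-energy modes of a Thomas–Fermi condensate in a harmonic trap of any anisotropy, without assuming chaotic motion of the thermal excitations. The trajectory formula of Fedichev, Shlyapnikov, and Walraven lacks a term of leading order. We derive the complete formula, valid at any ratio of the temperature $T$ to the chemical potential $\mu$, and evaluate it for $T\ll\mu$. Surface excitations then dominate the thermal cloud but drop out of the damping, and the rate scales as $T^4$ instead of the earlier estimate $T^{3/2}$. The coefficient is obtained in terms of elliptic functions for the quadrupole, scissors, and breathing modes of any axially symmetric trap. It is elementary for the quadrupole mode of a sphere and exponentially small for the axial mode of a cigar.

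---

Shape oscillations are among the best measured properties of trapped Bose condensates. Their damping grows with temperature, as was seen for quadrupole modes at JILA [1] and MIT [2], and later for scissors and transverse breathing modes [3]. In a dilute gas it is attributed to Landau processes, in which a thermal excitation absorbs a quantum of the mode.

In this letter we express the damping rate through the stress carried by the thermal excitations, and evaluate it for $T\ll\mu$. The amplitude of a hydrodynamic mode of frequency $\omega_\nu$ decays at the rate

$$\Gamma_\nu\simeq C_\nu\,\omega_\nu\,(T/\mu)^4\,(n_{0m}a^3)^{1/2},\tag{1}$$

where $n_{0m}$ is the central density and $a$ the scattering length. The number $C_\nu$ depends only on the mode and on the ratios of the trap frequencies.

Fedichev, Shlyapnikov, and Walraven [4] wrote $\Gamma_\nu$ as an integral over classical trajectories, assuming stochastic motion of the thermal excitations. They computed it numerically for $T\gg\mu$. For $T\ll\mu$ they estimated $\Gamma_\nu\propto T^{3/2}$, while warning that stochasticity is doubtful there. The golden-rule expression [5] was later evaluated numerically for finite spherical and prolate condensates [6,7], and Ref. [7] also gave a trajectory formula in the Hartree–Fock approximation. Other approaches include the dielectric formalism [8] and local-density averages for quasiclassical modes [9]. A $T^4$ law is known in the uniform gas [10]. It cannot simply be averaged over the trap, since the local rate is proportional to $T^4n_0^{-7/2}$ and diverges at the surface. We know of no earlier derivation of Eq. (1) for a trap.

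The physical picture is the following. Most excitations with energy $E\ll\mu$ live near the surface and are carried along with it. They bounce too fast, and drift too slowly, to resonate with the mode. The absorption comes from the minority that cross the bulk as phonons. Their motion is integrable [11,12], and the spread of their frequencies suffices to produce damping.

We keep the approximations of Ref. [4]: a Thomas–Fermi condensate, collisionless quasiclassical thermal excitations, and the golden rule. The order of limits behind Eq. (1) is specified below.

Set the atomic mass and $k_B$ to unity. The trap potential is $V=\frac12\mathbf r\cdot\hat\omega^2\mathbf r$, with $\hat\omega=\mathrm{diag}(\omega_x,\omega_y,\omega_z)$. Let $\Delta=\mu-V$, so that $n_0=\Delta/\tilde U$ inside the condensate, with $\tilde U=4\pi\hbar^2a$. Writing $\epsilon=p^2/2$ and $\mathbf n=\mathbf p/p$, a thermal excitation has the Hamiltonian [11]

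$$H=h(\epsilon,\Delta)=\begin{cases}\sqrt{\epsilon^2+2\epsilon\Delta},&\Delta>0,\\ \epsilon-\Delta,&\Delta<0.\end{cases}\tag{2}$$

Subscripts on $h$ denote derivatives. On the shell $H=E$ we have $\epsilon\le E$, $\ \epsilon h_\epsilon+\Delta h_\Delta=E$, and

$$\begin{aligned}&\text{inside:}&&h_\Delta=\epsilon/E,\quad 2\epsilon h_\epsilon=E+\epsilon^2/E,\quad \Delta=(E^2-\epsilon^2)/2\epsilon,\\&\text{outside:}&&h_\Delta=-1,\quad 2\epsilon h_\epsilon=2\epsilon,\quad \Delta=\epsilon-E.\end{aligned}\tag{3}$$

A hydrodynamic mode displaces the condensate by $\boldsymbol\xi\cos\omega_\nu t$. Here $\boldsymbol\xi=\nabla\phi$, and $\phi$ is a polynomial solution of $\omega_\nu^2\phi=-\nabla\cdot(\Delta\nabla\phi)$ [12,13]. The velocity potential is $\Phi=-\omega_\nu\phi\sin\omega_\nu t$, and $\tilde U\delta n_0=-\partial_t\Phi$.

Remove the phase $\Phi/\hbar$ from the field operator, continuing the polynomial outside the condensate. In both regions the Hamiltonian becomes $h(\epsilon,\Delta-\partial_t\Phi)+\mathbf p\cdot\nabla\Phi$, so that

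$$\delta H=-h_\Delta\,\partial_t\Phi+\mathbf p\cdot\nabla\Phi .\tag{4}$$

Introduce the strain $u_{ij}=\partial_i\partial_j\phi$. The equations of motion $\dot{\mathbf r}=h_\epsilon\mathbf p$, $\dot{\mathbf p}=-h_\Delta\nabla\Delta$ and the mode equation give

$$\delta H=\frac{d}{dt}\left(\mathbf p\cdot\boldsymbol\xi\cos\omega_\nu t\right)-G\cos\omega_\nu t,$$

$$G=h_\epsilon\,\mathbf p\cdot u\,\mathbf p+\Delta h_\Delta\,\mathrm{tr}\,u=E\,\mathrm{tr}\,u+2\epsilon h_\epsilon\,\mathbf n\cdot\left(u-\tfrac12\mathrm{tr}\,u\right)\mathbf n .\tag{5}$$

The total derivative has no matrix elements between resonant states. Dropping it amounts to passing to the frame that moves with the medium, a device familiar from ultrasonic attenuation and from scaling solutions for condensates [14]. The remaining coupling $G$ is of order $E$ per unit strain, even at the surface.

Let $N_E$ be the Bose occupation number. By the golden rule, the absorbed power is $\frac\pi2\omega_\nu^2\int dE\,(-dN_E/dE)\,S_E(\omega_\nu)$, where

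$$S_E(\omega)=\int\frac{dt}{2\pi}\,e^{i\omega t}\int\frac{d^3r\,d^3p}{(2\pi\hbar)^3}\,\delta(E-H)\,G(0)\,G(t)\tag{6}$$

and $G(t)$ is taken along the trajectory. The mode energy is $\frac12\omega_\nu^2\int n_0\xi^2d^3r$. Dividing the power by twice this energy, we obtain

$$\Gamma_\nu=\frac{\pi}{2\int n_0\xi^2d^3r}\int_0^\infty dE\left(-\frac{dN_E}{dE}\right)S_E(\omega_\nu).\tag{7}$$

Equation (7) holds at any $T/\mu$, for regular or chaotic motion. For the dipole mode $u=0$ and the damping vanishes, as Kohn's theorem requires. For a plane wave in a uniform gas at $T\ll\mu$, it reproduces the known coefficient $3\pi^{9/2}/5$ in Eq. (1) [10].

A further check is available for the six shape modes, for which $\boldsymbol\xi=\eta\mathbf r$ with a constant symmetric matrix obeying

$$\omega_\nu^2\eta=\hat\omega^2\eta+\eta\hat\omega^2+\hat\omega^2\,\mathrm{tr}\,\eta .\tag{8}$$

Let $Q=\sum_i\mathbf r_i\cdot\eta\,\mathbf r_i$, summed over all atoms. The tensor virial theorem for the contact Hamiltonian $\hat H$ gives

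$$\ddot Q+\omega_\nu^2Q=2\sum_i\mathbf p_i\cdot\left(\eta-\tfrac12\mathrm{tr}\,\eta\right)\mathbf p_i+2\hat H\,\mathrm{tr}\,\eta .$$

One quasiparticle contributes $2G$ to the right-hand side. Thus $S_E$ is, up to a constant factor, the spectrum of the force acting on the measured second moment, also away from resonance.

To compare with Ref. [4], put $g=1/h_\epsilon$, which equals $E/\sqrt{E^2+\Delta^2}$ inside and $1$ outside. Since $\mathbf p=g\dot{\mathbf r}$, Eq. (4) can also be written as

$$\delta H=-(h_\Delta+g)\,\partial_t\Phi-\Phi\,\dot g+\frac{d}{dt}(g\Phi).\tag{9}$$

The function $h_\Delta+g$ is the vertex $F_\gamma$ of Ref. [4], and the first term alone reproduces its Eq. (15) (arXiv numbering). The second term is absent there. It is negligible for quasiclassical modes, which oscillate faster than $g$ changes. For the lowest modes it is as large as the first. Indeed, for the dipole mode Eq. (5) shows that the two terms cancel up to a total derivative.

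We now turn to $T\ll\mu$. As in numerical work [6,7], the golden rule needs a finite frequency resolution. We use a smooth pulse $\chi(t)$ of finite duration $t_0$, with $\int\chi\,dt=0$. Its power spectrum $|\hat\chi(\omega)|^2$ is a peak of unit area and width $1/t_0$ at $\omega_\nu$. Then $S_E(\omega_\nu)$ is replaced by

$$\int|\hat\chi|^2S_E\,d\omega=\frac{W(E)}{(2\pi\hbar)^3},\qquad W(E)=\int d^3r\,d^3p\;\delta(E-H)\left|\int\chi G\,dt\right|^2 .\tag{10}$$

Having taken the quasiclassical limit, we let $T/\mu\to0$ and then $t_0\to\infty$. We will show that for every trap, mode, and pulse

$$\lim_{E/\mu\to0}\frac{W(E)}{E^4}=\int\frac{d^3r\,d^2n}{c^3}\left|\int\chi G_0\,dt\right|^2\equiv\int|\hat\chi|^2\,\mathcal S(\omega)\,d\omega<\infty .\tag{11}$$

Here $c=\sqrt\Delta$ is the sound velocity, and $G_0=\mathbf n\cdot u\,\mathbf n+\frac12\mathrm{tr}\,u$ is taken along the rays of $H=cp$. The function $\mathcal S$ is the spectrum of $G_0$ in the measure $d^3r\,d^2n/c^3$. This measure is infinite, so the surface requires care.

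We first describe the rays. Let $\mathbf w=-\nabla c=\hat\omega^2\mathbf r/2c$, and decompose $\mathbf w=\mathbf v+s\mathbf n$ with $\mathbf v\perp\mathbf n$. Hamilton's equations give $\dot{\mathbf n}=\mathbf v$, $\dot c=-sc$, and $\dot{\mathbf w}=\frac12\hat\omega^2\mathbf n+s\mathbf w$. Hence

$$\ddot{\mathbf n}=\tfrac12\hat\omega^2\mathbf n-\Lambda\mathbf n,\qquad \ddot c=-\Lambda c,\qquad \Lambda=v^2+\tfrac12\mathbf n\cdot\hat\omega^2\mathbf n .\tag{12}$$

The direction of propagation thus obeys Neumann's integrable system on the sphere, a fact due to Refs. [11,12].

Near the surface, put $\mathcal F=|\nabla V|$ and $\mathbf e=\nabla V/\mathcal F$, and split $\mathbf p=p_\perp\mathbf e+\mathbf p_t$. Equations (12) are regular at $c=0$. With $\mathbf r=2\hat\omega^{-2}(c\mathbf v-\dot c\,\mathbf n)$ and $\mathbf p=E\mathbf n/c$, their continuation through a zero of $c$ describes a reflection. At that instant $\mathbf n=\mathbf e$, $\dot c=-\mathcal F/2$, and $\mathbf v=-\mathcal F\mathbf p_t/2E$, up to a common sign. The reflected ray is therefore fixed by $\mathbf r$ and $\mathbf p_t/E$.

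To prove Eq. (11), return to the full Hamiltonian (2) and set $\mu=1$. Constants in the estimates may depend on the trap, the mode, and $\chi$. Let $q=p_t/E$. Since $p_t^2\le2\epsilon\le2E$, Eq. (3) gives $|\Delta|\le2/q^2$ and $|h_\Delta|\ge Eq^2/2$, so large $q$ confines an orbit to the surface. The force is directed along $\mathbf e$, and $p|\dot{\mathbf r}|=2\epsilon h_\epsilon\le2E$. Near the surface it follows that

$$|\dot{\mathbf p}_t|=O(E),\qquad|\dot{\mathbf r}|\le2/q,\qquad\dot p_\perp=h_\Delta\mathcal F+O(E).\tag{13}$$

Consider first the orbits that start with $q>q_0\gg1$. During the pulse $q$ changes by $O(1)$, while $\mathbf r$ and $\mathbf p_t$ change at the relative rate $O(1/q)$. The normal momentum runs from $-P$ to $P$ inside the condensate and back outside, where $P^2=2E-p_t^2$. With relative error $O(q^{-2})$ in the force, one bounce lasts

$$t_b=\frac1{\mathcal F}\int_{-P}^{P}\left(\frac E\epsilon+1\right)dp_\perp\le\frac{4\pi}{\mathcal Fq}.\tag{14}$$

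An interval $dq$ therefore occupies a volume $O(t_b\,p_t\,dp_t)=O(E^2dq)$ of the energy shell.

Orbits with $P^2=O(E^{3/2})$ fill a volume $O(E^{9/4})$. As $G=O(E)$, they contribute $o(E^4)$ to $W$. On the other orbits, $P\dot P=O(p_tE)$ shows that $P$ has a relative change $O(1/q)$ per bounce. The mean of $G$ over a bounce is then $\bar G+O(E/q)$. Here $\bar G(\mathbf r,\mathbf p_t)$ is the average of Eq. (5) with the weights of Eq. (14), at frozen $\mathbf r$ and $\mathbf p_t$.

Only the part of $G$ even in $p_\perp$ enters $\bar G$, which is therefore regular at $P=0$. Differentiating the average shows that $\partial\bar G/\partial\mathbf r$ and $p_t\,\partial\bar G/\partial\mathbf p_t$ are $O(E)$. Hence $\bar G$ changes by $O(E/q)$ during the pulse. Since $\chi$ changes by $O(t_b)$ per bounce and has zero mean,

$$\int\chi G\,dt=O(E/q).\tag{15}$$

All orbits with $q>q_0$ thus contribute $O(E^4\int_{q_0}^\infty dq/q^2)+o(E^4)=O(E^4/q_0)+o(E^4)$.

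For the orbits with $q\le q_0$, write $\mathbf p=E\mathbf y$ and fix a small depth $d$. In the region $\Delta>d$, the functions $H/E=y\sqrt{\Delta+E^2y^2/4}$ and $G/E$ converge uniformly, with their derivatives, to $cy$ and $G_0$.

In the layer $\Delta<d$ one has $p\gtrsim E/\sqrt d$ inside the condensate. By the integral in Eq. (14), the orbit leaves the layer after a time $O(\sqrt d)$, and the layer holds a volume $O(E^2\sqrt d)$ of such orbits. By Eq. (13), the passage changes $\mathbf r$ and $\mathbf p_t/E$ by $O(\sqrt d)$. These are precisely the data that fix the reflected ray.

Letting $E\to0$ and then $d\to0$, we see that these orbits converge to rays throughout the pulse, with $G/E$ bounded. Finally, $q_0\to\infty$ gives Eq. (11), and the bound (15) makes the limit finite.

At larger $E$, $W(E)$ grows at most as a power, so the limit can be inserted into Eq. (7). We use $\int E^4(-dN_E/dE)\,dE=4\pi^4T^4/15$ and $\mu^{3/2}/\hbar^3n_{0m}=8\pi^{3/2}(n_{0m}a^3)^{1/2}$. This yields Eq. (1), with

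$$C_\nu=\frac{2\pi^{7/2}}{15}\,\frac{\mu^{7/2}\,\mathcal S(\omega_\nu)}{\omega_\nu\int_{\Delta>0}\Delta\,\xi^2\,d^3r}.\tag{16}$$

At finite resolution Eq. (16) always holds with $\mathcal S$ smoothed. The limit $t_0\to\infty$ exists whenever $\mathcal S$ is continuous at $\omega_\nu$.

The origin of the power $T^{3/2}$ is now clear. Since $q\le\sqrt{2/E}$, the density of states scales as $E^{3/2}$. Giving all these states a coupling of order $\mu$ and a broad spectrum produces $T^{3/2}$. The true coupling is of order $E$, which limits the smoothed rate to $O(T^{7/2})$ even for chaotic motion. Equation (15) removes the remaining half power.

For the shape modes, $G_0=\mathbf n\cdot\eta\,\mathbf n+\text{const}$ depends on $\mathbf n$ alone, and $s$ can be integrated out. Let $B=\hat\omega^{-2}$ and $\bar\omega^3=\omega_x\omega_y\omega_z$. From $c^2=\mu/(1+2\mathbf w\cdot B\mathbf w)$ and $\mathbf r=2cB\mathbf w$ we get

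$$\frac{d^3r}{c^3}=\frac{8\,d^2v\,ds}{\bar\omega^6(1+2\mathbf w\cdot B\mathbf w)},\qquad\int\frac{ds}{1+2\mathbf w\cdot B\mathbf w}=\frac{\pi}{\sqrt{2J}},$$

$$J=(\mathbf n\cdot B\mathbf n)(1+2\mathbf v\cdot B\mathbf v)-2(\mathbf n\cdot B\mathbf v)^2 .\tag{17}$$

Equation (12) gives $\dot J=0$. Also, $\int\Delta\xi^2d^3r=(32\sqrt2\pi/105)\,\mu^{7/2}\,\mathrm{tr}(\eta B\eta)/\bar\omega^3$. In an arbitrary trap, therefore,

$$C_\nu=\frac{7\pi^{7/2}}{4}\,\frac{I}{\omega_\nu\bar\omega^3\,\mathrm{tr}(\eta B\eta)},\qquad I=\int\frac{d^2n\,d^2v}{\sqrt J}\sum_j|G_j|^2\,\delta(\omega_\nu-\varpi_j).\tag{18}$$

Here $G_j$ and $\varpi_j$ are the Fourier amplitudes and frequencies of $\mathbf n\cdot\eta\,\mathbf n$ on the Neumann torus through $(\mathbf n,\mathbf v)$.

In a spherical trap of frequency $\omega$, the vector $\mathbf n$ moves on a great circle with speed $v$, and $J=(1+2v^2/\omega^2)/\omega^2$. For the monopole mode $G_0$ is constant, so $C_\nu=0$. For the quadrupole mode $\eta$ is traceless and $\omega_\nu=\sqrt2\,\omega$. The only positive frequency is $2v$, and averaging over orientations gives $|G_j|^2=\mathrm{tr}\,\eta^2/20$. Then $I=\pi^2\omega^2\,\mathrm{tr}\,\eta^2/10$, and

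$$C_\nu=\frac{7\pi^{11/2}}{40\sqrt2}\approx67 .\tag{19}$$

We next solve the axially symmetric case, with $\beta=\omega_z/\omega_\rho\ne1$. Put $\kappa=(\omega_\rho^2-\omega_z^2)/2$ and $x=\kappa n_z^2$. The integrals of motion are $\mathcal E=v^2+x$ and $L=n_xv_y-n_yv_x$. They give

$$\dot x^2=4x(x-x_1)(x-x_2),\qquad x_1+x_2=\kappa+\mathcal E,\qquad(\kappa-x_1)(\kappa-x_2)=-\kappa L^2,$$

$$J=\frac{(\omega_z^2+2x_1)(\omega_z^2+2x_2)}{\omega_\rho^4\omega_z^2}.\tag{20}$$

Thus $x=\text{const}+\lambda^2k^2\,\mathrm{sn}^2(\lambda t,k)$. Its periods are $\tau=2K/\lambda$ and $i\tau'=2iK'/\lambda$, where $K$ and $K'$ are the complete elliptic integrals of modulus $k$ and of the complementary modulus. The condition $0\le n_z^2\le1$ leaves three families:

$$\begin{array}{lll}\kappa>0:&(x_1,x_2)=\lambda^2(k^2,\,1),&k^2\lambda^2\le\kappa\le\lambda^2,\\ \kappa<0:&(x_1,x_2)=\lambda^2(-k^2,\,1-k^2),&k^2\lambda^2\le|\kappa|,\\ \kappa<0:&(x_1,x_2)=\lambda^2(-1,\,k^2-1),&\lambda^2\le|\kappa|.\end{array}\tag{21}$$

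Integrated over a torus, the measure $d^2n\,d^2v$ becomes $2\pi\tau\,d\mathcal E\,dL$.

A mode with angular momentum projection $M=0,1,2$ couples to $f=n_+^Mn_z^{2-M}$, where $n_+=n_x+in_y$. By Eq. (12), the factors obey the Lamé equations

$$\ddot n_+=(2x-\mathcal E)\,n_+,\qquad\ddot n_z=(2x-\mathcal E-\kappa)\,n_z .$$

Here $x=\wp(t-t_p)+(x_1+x_2)/3$, with $t_p=i\tau'/2$ and $\wp$ the Weierstrass function.

We use Hermite's solution [15]. A Bloch solution of $\ddot\psi=[2\wp+\wp(\alpha)]\psi$ has one simple pole per cell, with no constant term in its Laurent series. Under a period $2\varrho$ it is multiplied by $\exp[2\alpha\zeta(\varrho)-2\varrho\,\zeta(\alpha)]$, where $\zeta$ is the Weierstrass zeta function. For $n_+$ we have $\wp(\alpha)=\kappa-(x_1+x_2)/3$, and the two signs of $\alpha$ correspond to those of $L$. For $n_z$ we have $\wp(\alpha)=-(x_1+x_2)/3$.

These formulas determine the multipliers in $f(t+\tau)=e^{i\theta}f(t)$ and $f(t+i\tau')=\rho f(t)$. The frequencies of $f$ are $\varpi_j=(\theta+2\pi j)/\tau$. Near $t_p$ it behaves as $R/(t-t_p)^2$, with no simple pole.

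The product $f(t)\,[f(t^*)]^*=(1-n_z^2)^Mn_z^{4-2M}$ has a fourth-order pole with a coefficient of modulus $\kappa^{-2}$. This gives $|R|^2=|\rho|/\kappa^2$. Integrating $fe^{-i\varpi_jt}$ around a period cell, we find the Fourier amplitudes

$$|f_j|=\frac{2\pi|\varpi_j|}{\tau|\kappa|}\,\frac{|\rho_j|^{1/2}}{|1-\rho_j|},\qquad\rho_j=\rho\,e^{\varpi_j\tau'} .\tag{22}$$

After averaging over the azimuth, Eq. (18) holds with

$$I=2\pi b_M\int\frac{\tau\,d\mathcal E\,dL}{\sqrt J}\sum_j|f_j|^2\,\delta(\omega_\nu-\varpi_j).\tag{23}$$

The constants are $b_0=(\eta_z-\eta_\rho)^2$ for $\eta=\mathrm{diag}(\eta_\rho,\eta_\rho,\eta_z)$, $b_1=2$ for the scissors mode with $\eta_{xz}=\eta_{zx}=1$, and $b_2=1/2$ for $\eta=\mathrm{diag}(1,-1,0)$.

All these coefficients are strictly positive. On the orbits with $L=0$ that rotate through both poles, $f$ has period $\tau$. This period runs from infinity at the separatrix to zero at large $\mathcal E$, so some such torus has $\varpi_1=\omega_\nu$. Its amplitude (22) is nonzero, and $\varpi_1$ is smooth nearby. The neighboring tori therefore give a contribution that stays bounded away from zero as $t_0\to\infty$. Hence the exponent in Eq. (1) is sharp for every shape mode of a nonspherical, axially symmetric trap.

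For $M=0$ the resonance condition can be solved explicitly. Equation (8) gives $\eta_z/\eta_\rho=\omega_\nu^2/\omega_\rho^2-4$ and the frequencies [13]

$$\omega_\nu^2/\omega_\rho^2=2+\tfrac32\beta^2\pm\tfrac12\sqrt{9\beta^4-16\beta^2+16}.$$

Now $\rho=1$ and $\varpi_j=\pi j\lambda/K$, so that $|f_j|=\varpi_j^2/[2j|\kappa|\sinh(\pi jK'/K)]$. In each family, counting both signs of $L$,

$$d\mathcal E\,dL=\frac{2\lambda^3(x_2-x_1)}{|\kappa L|}\,d\lambda\,dk^2 .$$

The delta function sets $\lambda=\omega_\nu K/\pi j$, and we obtain

$$C_\nu=\frac{7\pi^{11/2}\,\omega_\nu\,(\eta_z-\eta_\rho)^2}{2|\kappa|^{5/2}\left(2\eta_\rho^2/\omega_\rho^2+\eta_z^2/\omega_z^2\right)}\sum_{j=1}^\infty\frac1j\int\frac{\lambda^4(x_2-x_1)\,dk^2}{\sinh^2(\pi jK'/K)\,\prod_{i=1,2}\sqrt{|x_i-\kappa|\,(\omega_z^2+2x_i)}} .\tag{24}$$

The integral runs over the values of $k^2\in(0,1)$ allowed by Eq. (21), and for $\kappa<0$ the two families are added. The endpoint singularities are integrable, and the sum converges faster than any power of $j$. The result is continuous in the frequency, which justifies the limit $t_0\to\infty$ for these modes.

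As a check, take the quadrupole branch with $\kappa\to0^+$. Only $j=1$ survives, with $\lambda^2=\omega^2/2$ and $\sinh^{-2}(\pi K'/K)\simeq k^4/64$. The integral equals $\kappa^{5/2}/60\omega^3$, and Eq. (19) is recovered.

The dependence on the geometry is strong. In a pancake, $\beta\gg1$, the lower mode has $|x_i|\ll|\kappa|$ in the relevant range, and Eq. (24) gives $C_\nu\propto\beta^{-9}$.

In a cigar, $\beta\ll1$, the lower mode has $\omega_\nu^2=5\omega_z^2/2$ and $\eta_z=-4\eta_\rho$. Equation (21) confines the term $j=1$ to a narrow interval near $K=K_0=\pi/(\sqrt5\beta)$, where $1-k^2\simeq16e^{-2K_0}$. Larger $j$ give higher powers of this exponential. On this interval

$$x_2-x_1\simeq\kappa(1-k^2),\qquad dk^2\simeq(1-k^2)K_0\frac{dx_2}{\kappa},\qquad\omega_z^2+2x_i\simeq2\kappa,\qquad\sinh\frac{\pi K'}K\simeq\frac{\pi^2}{2K_0}.$$

Using $\int dx_2/\sqrt{(x_2-\kappa)(\kappa-x_1)}=\pi$, we find

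$$C_\nu\simeq1120\,\pi^{11/2}\exp\left(-\frac{4\pi}{\sqrt5\,\beta}\right).\tag{25}$$

The reason is that $n_z$ oscillates on the scale of the radial frequency, except exponentially close to a separatrix. In a long cigar the $T^4$ term of the axial mode is thus practically absent. Its damping is then set by higher powers of $T/\mu$, which we have not calculated.

With $\omega$ a typical trap frequency, the quasiclassical and collisionless conditions [4,9] restrict Eq. (1) to

$$(\hbar\omega)^{2/3}\mu^{1/3}\ll T\ll\mu,\qquad(T/\hbar\omega)\,(n_{0m}a^3)^{1/2}\ll1 .\tag{26}$$

This window is open in large, dilute condensates. We have not shown that the convergence in Eq. (11) is uniform in $t_0$. Fine structure from discrete levels or thin chaotic layers is averaged over in our result. In this limit the damping is entirely due to phonons, so the Hartree–Fock description, which works well for the systems of Ref. [7], does not apply.

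The JILA and MIT measurements [1,2] were made at $T\gtrsim\mu$, outside the window (26). Equation (7) covers that regime, and Eq. (9) shows that the numerical coefficients of Ref. [4] should be recomputed with the complete coupling. We have not done so here. At lower temperatures, Eqs. (19) and (22)–(25) give predictions without adjustable parameters, which can be tested by varying the aspect ratio of the trap.
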